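\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\dotleq}{\mathrel{\dot{\leq}}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\store}[1]{\langle #1\rangle}
\newcommand{\Exptime}{\textsc{Exptime}}
\DeclareMathOperator{\dom}{dom}

\title{A Short Proof of the Exponential Time Lower Bound\\ for Intersection Type Unification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dudenhefner, Martens and Rehof proved that algebraic intersection type unification is \Exptime-hard, using two-player tiling games and a structural analysis of subtyping. We give a short proof that needs neither. A four-clause recursion assigns a finite language to every type and turns subtyping into reverse inclusion. Three schemes of language inclusions then express acceptance by an alternating Turing machine. The only result we assume is the simulation of exponential time in alternating polynomial space. One reduction gives the lower bound for arbitrary solutions, for rank~1 solutions and for a single type constant. With one more letter in the alphabet, it also covers types without~$\omega$.
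\end{abstract}

\section{Introduction}

The subtyping relation of Barendregt, Coppo and Dezani-Ciancaglini~\cite{BCD} induces an equational theory on intersection types. Solving equations in this theory, in the presence of type constants, is the \emph{algebraic intersection type unification problem}. Solving inequalities is the \emph{satisfiability problem}. The main theorem of Dudenhefner, Martens and Rehof~\cite{DMR} states that both problems are \Exptime-hard. They obtain the same bound for one constant, for rank~1 solutions and for the $\omega$-free fragment. This paper gives a simpler proof of all these statements.

\subsection{Motivation}

The difficult direction of such a reduction is to recover a computation from an \emph{arbitrary} solution, whose types need not resemble the intended ones. In~\cite{DMR} this is done by decomposing types into paths and inverting subtyping by means of the beta-soundness lemma. The object recovered is a winning strategy in a spiral tiling game. Such games are in turn proved hard by a reduction from the corridor tiling games of Chlebus~\cite{Chlebus}, whose hardness comes from alternating machines.

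Both parts of that argument can be avoided. We replace the inversion of subtyping by one invariant, checked directly against the axioms. We also encode alternating machines directly, so that no tilings or strategy trees occur.

\subsection{Algebraic properties}

For a fixed argument $\sigma$, the operation $\tau\mapsto(\sigma\to\tau)$ distributes over intersection, just as prefixing a letter distributes over union of languages. So finite languages can be written as types. For the way back we read every argument type as a \emph{set} of letters, in such a way that larger types stand for larger sets. Contravariance of the arrow then says only that prefixing more letters produces more words.

\section{Related work}

\subsection{Related work in unification theory}

Baader and Narendran~\cite{BN} proved that solvability of linear equations over finite languages is \Exptime-complete. This is the problem underlying unification modulo associativity, commutativity, unit, idempotence and homomorphisms. Their lower bound rests on Seidl's theorem on intersections of deterministic top-down tree automata~\cite{Seidl}. Hardness of the language problem used below is therefore their result. We do not invoke it, and prove what we need in Lemmas~\ref{lem:forward} and~\ref{lem:backward}.

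Our encoding of machines combines familiar devices. Set variables for the contents of tape cells were used by Aiken, Kozen, Vardi and Wimmers~\cite{AKVW} for unary set constraints, where complements and infinite sets are available. Describing machine steps by guards and updates is standard in the complexity theory of planning; see Bylander~\cite{Bylander}.

\subsection{Related work in type theory}

The closest work is~\cite{DMR}, which contains the only earlier proof of the theorem known to us. We take three ideas from it. A history is written as a chain of arrows, latest step first. A letter is coded by a type $\bullet\to\dots\to\bullet$. Finally, one constraint, with a variable for each choice, forces every history to be continued, and finiteness of types then forces termination.

It is argued in~\cite[Sec.~2.1]{DMR} that contravariance obstructs the use of unification modulo homomorphisms. The new ingredient here is the interpretation in Definition~\ref{def:L}, which removes this obstruction as far as the lower bound is concerned.

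\medskip\noindent
{\bf Organization of the paper.} Sec.~\ref{sec:types} defines types and their languages. Sec.~\ref{sec:unification} translates language inclusions into subtyping constraints, encodes alternating machines by inclusions, and derives the lower bounds. Sec.~\ref{sec:conclusion} concludes.

\section{Intersection types}
\label{sec:types}

\begin{definition}[$\TT$]
Types are generated by
\[
\TT\ni\sigma,\tau\ ::=\ a\mid\alpha\mid\omega\mid\sigma\to\tau\mid\sigma\cap\tau ,
\]
where $\alpha$ is a variable and $a$ is a constant other than $\omega$. We fix one such constant, $\bullet$.
\end{definition}

\begin{definition}[Subtyping $\leq$]
\label{def:sub}
The relation $\leq$ is the smallest preorder on $\TT$ with the following properties.
\begin{enumerate}
\item[(S1)] $\sigma\leq\omega$ and $\omega\leq\omega\to\omega$.
\item[(S2)] $\sigma\cap\tau\leq\sigma$ and $\sigma\cap\tau\leq\tau$. If $\sigma\leq\tau_1$ and $\sigma\leq\tau_2$, then $\sigma\leq\tau_1\cap\tau_2$.
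\item[(S3)] $(\sigma\to\tau_1)\cap(\sigma\to\tau_2)\leq\sigma\to(\tau_1\cap\tau_2)$.
\item[(S4)] If $\sigma_2\leq\sigma_1$ and $\tau_1\leq\tau_2$, then $\sigma_1\to\tau_1\leq\sigma_2\to\tau_2$.
\end{enumerate}
\end{definition}

We write $\sigma=\tau$ for mutual subtyping and $\sigma\equiv\tau$ for identical types. By (S2) and (S4), $=$ is a congruence and $\cap$ is the meet. Hence the intersection of a finite set of types is well defined up to~$=$, the empty intersection being $\omega$. For every finite index set $K$ we have
\begin{equation}
\sigma\to\bigcap_{j\in K}\tau_j\;=\;\bigcap_{j\in K}(\sigma\to\tau_j).
\tag{D}\label{eq:D}
\end{equation}
Indeed, for $K\neq\emptyset$ the direction $\leq$ follows from (S2) and (S4), and $\geq$ follows by iterating (S3). For $K=\emptyset$ we have $\omega\leq\omega\to\omega\leq\sigma\to\omega\leq\omega$.

A type is \emph{simple} if it contains neither $\cap$ nor $\omega$. It has \emph{rank~1} if it is a possibly empty intersection of simple types.

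Let $\Sigma=\{0,\dots,k-1\}$ be an alphabet with $k\geq1$. Any other nonempty finite alphabet is brought into this form by numbering its letters. We write $\varepsilon$ for the empty word and $0^d$ for the word of $d$ zeros.

\begin{definition}[Language of a type]
\label{def:L}
The finite language $L(\tau)\subseteq\Sigma^*$ is defined by recursion on the syntax of $\tau$:
\begin{align*}
L(\bullet)&=\{\varepsilon\},\\
L(\tau)&=\emptyset\quad\text{if $\tau$ is $\omega$, a variable, or a constant other than $\bullet$},\\
L(\sigma\cap\tau)&=L(\sigma)\cup L(\tau),\\
L(\sigma\to\tau)&=\{dw\mid d\in\Sigma,\ L(\sigma)\subseteq\{0^d\},\ w\in L(\tau)\}.
\end{align*}
\end{definition}

\begin{lemma}
\label{lem:mono}
If $\sigma\leq\tau$, then $L(\tau)\subseteq L(\sigma)$.
\end{lemma}

\begin{proof}
The relation $\{(\sigma,\tau)\mid L(\tau)\subseteq L(\sigma)\}$ is a preorder, so it suffices to check that it has properties (S1)--(S4). It satisfies (S1) because $L(\omega)=L(\omega\to\omega)=\emptyset$, (S2) because $\cap$ is interpreted as union, and (S3) because concatenation distributes over union. For (S4), assume $L(\sigma_1)\subseteq L(\sigma_2)$ and $L(\tau_2)\subseteq L(\tau_1)$, and let $dw\in L(\sigma_2\to\tau_2)$. Then $L(\sigma_1)\subseteq L(\sigma_2)\subseteq\{0^d\}$ and $w\in L(\tau_1)$, so $dw\in L(\sigma_1\to\tau_1)$.
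\end{proof}

Letters are coded by the simple types $\code{0}\equiv\bullet$ and $\code{d+1}\equiv\bullet\to\code{d}$.

\begin{lemma}
\label{lem:code}
For all $d\in\Sigma$ and $\tau\in\TT$ we have $L(\code{d}\to\tau)=\{dw\mid w\in L(\tau)\}$.
\end{lemma}

\begin{proof}
Since $L(\bullet)=\{0^0\}$, we have $L(\bullet\to\rho)=\{0w\mid w\in L(\rho)\}$ for every type $\rho$. By induction, $L(\code{d})=\{0^d\}$. So $d$ is the only letter $e$ with $L(\code{d})\subseteq\{0^e\}$.
\end{proof}

\section{Intersection type unification}
\label{sec:unification}

\subsection{The unification problem}

A substitution $S$ maps variables to types and extends homomorphically to $\TT$. It has rank~1 if it maps every variable to a type of rank~1.

\begin{problem}[Satisfiability]
For a finite set of constraints $\sigma\dotleq\tau$, decide whether some substitution $S$ gives $S(\sigma)\leq S(\tau)$ for all of them.
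\end{problem}

\begin{problem}[Unification]
For a finite set of constraints $\sigma\doteq\tau$, decide whether some substitution $S$ gives $S(\sigma)=S(\tau)$ for all of them.
\end{problem}

By (S2), the constraints $\sigma\dotleq\tau$ and $\sigma\cap\tau\doteq\sigma$ have the same solutions. It therefore suffices to prove each lower bound for satisfiability.

\subsection{Language inclusions}

\begin{definition}[Inclusion system]
Expressions over $\Sigma$ are generated by
\[
E,F\ ::=\ \emptyset\mid\varepsilon\mid\alpha\mid dE\mid E\cup F\qquad(d\in\Sigma).
\]
A \emph{valuation} $\nu$ maps each variable to a \emph{finite} subset of $\Sigma^*$. It extends to expressions by $\nu(\emptyset)=\emptyset$, $\nu(\varepsilon)=\{\varepsilon\}$, $\nu(dE)=\{dw\mid w\in\nu(E)\}$ and $\nu(E\cup F)=\nu(E)\cup\nu(F)$. An \emph{inclusion system} $\II$ is a finite set of formal inclusions $E\subseteq F$. A valuation $\nu$ \emph{solves} $\II$ if $\nu(E)\subseteq\nu(F)$ for each of them.
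\end{definition}

We translate expressions into types by
\[
[\emptyset]\equiv\omega,\quad
[\varepsilon]\equiv\bullet,\quad
[\alpha]\equiv\alpha,\quad
[dE]\equiv\code{d}\to[E],\quad
[E\cup F]\equiv[E]\cap[F].
\]
A word $w=d_1\cdots d_m$ is identified with the expression $d_1\cdots d_m\varepsilon$, so $[w]$ is a simple type. Let $[\II]$ consist of the constraints $[F]\dotleq[E]$ for the inclusions $E\subseteq F$ of $\II$. This set is computable in time polynomial in $|\Sigma|$ and the size of $\II$.

\begin{lemma}
\label{lem:transfer}
Let $\II$ be an inclusion system.
\begin{enumerate}
\item[(a)] If $\II$ is solvable, then $[\II]$ has a rank~1 solution.
\item[(b)] If $[\II]$ has any solution, then $\II$ is solvable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\nu$ solve $\II$, and put $S(\alpha)\equiv\bigcap_{w\in\nu(\alpha)}[w]$. Induction on $E$, using \eqref{eq:D} in the case $dE$, gives
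\[
S([E])=\bigcap_{w\in\nu(E)}[w].
\]
Hence $\nu(E)\subseteq\nu(F)$ implies $S([F])\leq S([E])$.

(b) Let $S$ solve $[\II]$, and put $\nu(\alpha)=L(S(\alpha))$, a finite language. Induction on $E$, using Lemma~\ref{lem:code} in the case $dE$, gives
\[
\nu(E)=L(S([E])).
\]
By Lemma~\ref{lem:mono}, $S([F])\leq S([E])$ implies $\nu(E)\subseteq\nu(F)$.
\end{proof}

\subsection{Alternating machines}

Every state of an alternating Turing machine is existential or universal. The accepting configurations form the least set that contains each existential configuration with some successor in the set, and each universal configuration with all successors in the set. In particular, a configuration without successors accepts exactly when it is universal. We use one standard theorem, due to Chandra, Kozen and Stockmeyer~\cite{CKS}: \emph{every language in \Exptime{} is accepted by a one-tape alternating Turing machine working in polynomial space.}

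It is convenient to write such machines with guards and updates. Given finite sets of \emph{cells} and \emph{values}, a \emph{store} is a partial function from cells to values. For stores $u$ and $c$, the store $u\triangleright c$ agrees with $u$ on $\dom(u)$ and with $c$ elsewhere.

\begin{definition}[Program]
A \emph{program} $P$ consists of finite sets of cells and values, an initial store $c_0$, and a finite set $R$ of rules. A rule $r$ consists of a store $g_r$, its \emph{guard}, and a finite set $U_r$ of stores, its \emph{updates}. Put $A_0=\emptyset$ and
\[
A_{h+1}=\{c\mid\text{there is $r\in R$ with $g_r\subseteq c$ and $u\triangleright c\in A_h$ for all $u\in U_r$}\}.
\]
A store is \emph{accepting} if it lies in some $A_h$. The program \emph{accepts} if $c_0$ is accepting.
\end{definition}

The sets $A_h$ increase with $h$, and each $U_r$ is finite. So the accepting stores form the least set that contains $c$ whenever, for some rule $r$ with $g_r\subseteq c$, it contains all $u\triangleright c$ with $u\in U_r$.

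\begin{lemma}
\label{lem:program}
Deciding whether a program accepts is \Exptime-hard.
\end{lemma}

\begin{proof}
Fix an alternating machine working in polynomial space. On input $x$ it uses tape cells $1,\dots,n$, with $n$ polynomial in $|x|$. Represent a configuration by the store that holds the tape in cells $1,\dots,n$ and the pair (state, head position) in cell $0$. Let $c_0$ represent the initial configuration.

For each state $q$, position $i$ and tape symbol $s$, form the guard $\{0\mapsto(q,i),\ i\mapsto s\}$. Each transition available in this situation, say writing $s'$ and going to state $q'$ at position $i'\in\{1,\dots,n\}$, gives the update $\{0\mapsto(q',i'),\ i\mapsto s'\}$. If $q$ is universal, take one rule with this guard and all these updates. If $q$ is existential, take one rule with this guard for each single update. On the configurations reachable from $c_0$, the two inductive definitions of acceptance now coincide. The program is computable from $x$ in polynomial time.
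\end{proof}

\subsection{\Exptime{} lower bound}

Let $P$ be a program. As alphabet we take the set of stores $\Sigma=\{c_0\}\cup\bigcup_{r\in R}U_r$. A word $w\in\Sigma^*$ is a history of updates, latest first. It produces the store $\store{w}$ given by
\[
\store{\varepsilon}=\emptyset,\qquad\store{uw}=u\triangleright\store{w}.
\]
In particular, the one-letter word $c_0$ produces the store $c_0$. We use a variable $\alpha$, a variable $\beta_{i,v}$ for each cell $i$ and value $v$, and a variable $\gamma_r$ for each rule $r$. The system $\II_P$ consists of the following inclusions.
\begin{align*}
\text{(i)}\quad
& c_0\;\cup\bigcup_{r\in R,\ u\in U_r}u\gamma_r\ \subseteq\ \bigcup_{r\in R}\gamma_r
&&\text{(steps)}\\
\text{(ii)}\quad
& \gamma_r\ \subseteq\ \beta_{i,v}
&&\text{(guards: whenever $g_r(i)=v$)}\\[1ex]
\text{(iii)}\quad
& \beta_{i,v}\ \subseteq\bigcup_{\substack{u\in\Sigma\\ u(i)=v}}u\alpha\;\cup\bigcup_{\substack{u\in\Sigma\\ i\notin\dom(u)}}u\beta_{i,v}
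&&\text{(memory: for all $i,v$)}
\end{align*}
The variable $\gamma_r$ collects the histories after which rule $r$ is applied. Inclusion (i) demands a rule at the start and after each update of an applied rule. Inclusion (ii) checks guards. Inclusion (iii) says that cell $i$ can hold $v$ only if the latest update wrote $v$ there or left an earlier $v$ untouched.

\begin{lemma}
\label{lem:forward}
If $P$ accepts, then $\II_P$ is solvable.
\end{lemma}

\begin{proof}
Let $c_0\in A_N$, so that $N\geq1$. Let $W$ be the finite set of words of length at most $N$, and put
\begin{align*}
\nu(\alpha)&=W,\\
\nu(\beta_{i,v})&=\{w\in W\mid\store{w}(i)=v\},\\
\nu(\gamma_r)&=\{w\in W\mid g_r\subseteq\store{w}\text{ and }\store{uw}\in A_{N-|w|}\text{ for all }u\in U_r\}.
\end{align*}
Inclusion (ii) is immediate. For (iii), a word in $\nu(\beta_{i,v})$ is nonempty, so it has the form $uw$ with $w\in W$. By the definition of $\triangleright$, either $u(i)=v$, or $i\notin\dom(u)$ and $w\in\nu(\beta_{i,v})$.

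By the definition of the sets $A_h$, the right-hand side of (i) has the value
\[
T=\{w\in W\mid\store{w}\in A_{N+1-|w|}\}.
\]
This set contains the one-letter word $c_0$. If $w\in\nu(\gamma_r)$ and $u\in U_r$, then $\store{uw}\in A_{N-|w|}=A_{N+1-|uw|}$. Since $A_0$ is empty, $|w|<N$. Hence $uw\in T$, which proves (i).
\end{proof}

\begin{lemma}
\label{lem:backward}
If $\II_P$ is solvable, then $P$ accepts.
\end{lemma}

\begin{proof}
Let $\nu$ be a solution. By (iii), every word in $\nu(\beta_{i,v})$ has the form $uw$, where either $u(i)=v$, or $i\notin\dom(u)$ and $w\in\nu(\beta_{i,v})$. By induction on length, every such word produces a store with value $v$ in cell $i$. By (ii), therefore, $g_r\subseteq\store{w}$ for all $w\in\nu(\gamma_r)$.

We claim that every word in the finite set $T=\bigcup_{r\in R}\nu(\gamma_r)$ produces an accepting store. Otherwise, let $w$ be a longest counterexample, say $w\in\nu(\gamma_r)$. For each $u\in U_r$ the longer word $uw$ lies in $T$ by (i), so $u\triangleright\store{w}$ is accepting. Since $g_r\subseteq\store{w}$, the store $\store{w}$ is accepting too, a contradiction. Finally, $c_0\in T$ by (i), so $P$ accepts.
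\end{proof}

\begin{theorem}
\label{thm:main}
Satisfiability and unification for intersection types are \Exptime-hard under polynomial time many-one reductions. This remains true if $\bullet$ is the only constant besides $\omega$, if solutions are required to have rank~1, or both.
\end{theorem}

\begin{proof}
The constraint set $[\II_P]$ is computable from $P$ in polynomial time and mentions no constants except $\bullet$ and $\omega$. If $P$ accepts, it has a rank~1 solution by Lemmas~\ref{lem:forward} and~\ref{lem:transfer}(a). If it has any solution, then $P$ accepts by Lemmas~\ref{lem:transfer}(b) and~\ref{lem:backward}. The claim follows from Lemma~\ref{lem:program}.
\end{proof}

\subsection{\Exptime{} lower bound without $\omega$}

In the $\omega$-free fragment, $\omega$ may occur neither in constraints nor in solutions, and (S1) is dropped. Our reduction uses $\omega$ only to represent the empty language, so it is enough to make all languages nonempty.

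\begin{theorem}
Satisfiability and unification are \Exptime-hard in the $\omega$-free fragment. Again this remains true for a single constant, for rank~1 solutions, or both.
\end{theorem}

\begin{proof}
Take a new letter $\#$ and the set of words $J=\{\#\}\cup\{u\#\mid u\in\Sigma\}$. Let $\II'_P$ be the system over $\Sigma\cup\{\#\}$ obtained by adding the words of $J$ to the union on each right-hand side of $\II_P$. No empty union remains, so $[\II'_P]$ is $\omega$-free.

Suppose that $P$ accepts, and let $\nu$ solve $\II_P$. Add the word $\#$ to the value of every variable. In $\II_P$ each occurrence of a variable is preceded by at most one letter, so the left-hand sides gain only words of $J$. We thus obtain a solution of $\II'_P$ under which every subexpression has a nonempty value. For this solution, the proof of Lemma~\ref{lem:transfer}(a) involves only nonempty intersections, and so uses neither $\omega$ nor (S1). It yields a rank~1 solution of $[\II'_P]$ in the $\omega$-free fragment.

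Conversely, a solution of $[\II'_P]$ in the fragment is also a solution in the full theory. By Lemma~\ref{lem:transfer}(b), some valuation $\nu'$ solves $\II'_P$. Let $\nu$ result from $\nu'$ by deleting all words that contain $\#$. Then $\nu(E)=\nu'(E)\cap\Sigma^*$ for every expression $E$ over $\Sigma$. Since $J\cap\Sigma^*=\emptyset$, the valuation $\nu$ solves $\II_P$, and $P$ accepts by Lemma~\ref{lem:backward}. Lemma~\ref{lem:program} completes the proof.
\end{proof}

\section{Conclusion and future work}
\label{sec:conclusion}

The \Exptime{} lower bound needs only two facts about subtyping beyond the laws of meets: arrows distribute over intersections, and the map $L$ reverses the order. The argument does not address decidability of intersection type unification, which to our knowledge is still open. Since solvability of inclusion systems is in \Exptime~\cite{BN}, a stronger lower bound should be sought among constraints outside the image of our translation, such as those with variables to the left of arrows.

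\begin{thebibliography}{AKVW94}

\bibitem[AKVW94]{AKVW}
A.~Aiken, D.~Kozen, M.~Vardi, and E.~Wimmers.
The complexity of set constraints.
In \emph{Computer Science Logic (CSL~'93)}, LNCS 832, pages 1--17. Springer, 1994.

\bibitem[BCD83]{BCD}
H.~Barendregt, M.~Coppo, and M.~Dezani-Ciancaglini.
A filter lambda model and the completeness of type assignment.
\emph{Journal of Symbolic Logic}, 48(4):931--940, 1983.

\bibitem[BN01]{BN}
F.~Baader and P.~Narendran.
Unification of concept terms in description logics.
\emph{Journal of Symbolic Computation}, 31(3):277--305, 2001.

\bibitem[Byl94]{Bylander}
T.~Bylander.
The computational complexity of propositional STRIPS planning.
\emph{Artificial Intelligence}, 69(1--2):165--204, 1994.

\bibitem[Chl86]{Chlebus}
B.~S. Chlebus.
Domino-tiling games.
\emph{Journal of Computer and System Sciences}, 32(3):374--392, 1986.

\bibitem[CKS81]{CKS}
A.~K. Chandra, D.~C. Kozen, and L.~J. Stockmeyer.
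Alternation.
\emph{Journal of the ACM}, 28(1):114--133, 1981.

\bibitem[DMR17]{DMR}
A.~Dudenhefner, M.~Martens, and J.~Rehof.
The algebraic intersection type unification problem.
\emph{Logical Methods in Computer Science}, 13(3:9):1--26, 2017. arXiv:1611.05672. Conference version in FSCD 2016.

\bibitem[Sei94]{Seidl}
H.~Seidl.
Haskell overloading is DEXPTIME-complete.
\emph{Information Processing Letters}, 52(2):57--60, 1994.

\end{thebibliography}

\end{document}
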